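\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\kh}{\widehat K}
\newcommand{\omh}{\widehat\omega}
\newcommand{\fh}{\widehat F}
\newcommand{\rh}{\widehat r}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inter}{int}

\title{Generic coexistence of analyticity and nonanalyticity along periodic orbits of state-dependent delay equations}
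\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that a periodic solution of an analytic differential equation with state-dependent delay is, generically, analytic at some times and only $C^\infty$ at others. We prove this for $\dot x(t)=F(x(t),x(t-r(x(t))))$ in every dimension. The result covers all periodic solutions along which the pair of present and delayed states traces an embedded curve (with $r'\ne0$ along the solution in the scalar case). No smallness is assumed, and the delayed time need not be monotone. For a residual set of analytic equations, the delayed time of every such solution is a hyperbolic circle map, and the solution is analytic exactly on the basin of its attracting cycles. This basin is open, dense and of full measure, and its complement is never empty. The main tool is a theorem on the density of hyperbolicity in families of smooth circle maps with dense tangent spaces. We apply the result to state-dependent delayed perturbations of the van der Pol equation.
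\end{abstract}

\section{Introduction}

This paper determines the times at which a periodic solution of a generic analytic state-dependent delay differential equation (SDDE) is analytic. We consider
\begin{equation}\label{sdde}
\dot x(t)=F\bigl(x(t),x(t-r(x(t)))\bigr),\qquad x(t)\in\R^d,
\end{equation}
with $F$ and $r$ real analytic. Every periodic solution is $C^\infty$, and for constant $r$ it is analytic by a theorem of Nussbaum \cite{Nus73}. For nonconstant $r$ a different answer is expected. According to a conjecture recorded by Gimeno, Lessard, Mireles James and Yang \cite[Section 1]{GLMY}, the generic periodic solution is analytic on one part of its orbit and merely smooth on another. The question matters in practice, since it decides which function spaces are available for existence proofs. The persistence theory of \cite{YGL}, its computer-assisted implementation in \cite{GLMY}, and the recent nonperturbative proofs of \cite{BBCCL} are all carried out in spaces of finite smoothness.

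The evidence for the conjecture comes from Mallet-Paret and Nussbaum \cite{MPN14}, who studied $\dot x(t)=f(t,x(t),x(\eta(t)))$ with a \emph{prescribed} analytic delayed time $\eta$. They showed that solutions are analytic on the basin of an attracting cycle of $\eta$. For scalar linear equations they found an obstruction to analyticity at a repelling fixed point of $\eta$, and they gave examples where both behaviors coexist. State-dependent delays motivate that work but are not treated in it. For SDDEs, analyticity is known in special situations, such as threshold delays \cite{Kri14}, certain delays governed by a differential equation \cite{Hu17}, and the quasi-periodic solutions of \cite{HL16}. We know of no earlier proof of generic coexistence for \eqref{sdde}.

Theorem~\ref{main} below proves the conjecture for all periodic solutions satisfying an open embeddedness condition, and identifies the set of analyticity. Two difficulties arise, both because the delayed time $\eta(t)=t-r(x(t))$ depends on the solution.

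First, nonanalyticity at a repelling cycle of $\eta$ cannot be read off from the equation near the cycle. Analytic local solutions may exist, and the periodic solution could be one of them for an open set of equations. We rule this out by showing that a local obstruction, which is an analytic functional carried by the cycle, would then be a measure.

Second, $\eta$ must have an attracting cycle. When $\eta$ is not monotone, this is a form of the density of hyperbolicity. Kozlovski, Shen and van Strien \cite{KSS07} proved that hyperbolic maps are dense among smooth circle maps, but small analytic perturbations of $(F,r)$ reach only a very thin set of such maps. Results on analytic families of analytic maps, such as \cite{ALM03}, do not apply, because $\eta$ need not be analytic. We prove that hyperbolicity is dense in every differentiable family of smooth circle maps whose tangent spaces are dense (Theorem~\ref{dense}).

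\begin{remark}[Origin of the techniques]
The division into attracting and repelling cycles is due to \cite{MPN14}, and Lemmas~\ref{transport} and~\ref{basin} adapt arguments from that paper. Theorem~\ref{dense} uses \cite{KSS07} as an input. Its proof relies on the $L^1$ contraction of quadratic differentials, which goes back to Thurston \cite{DH93} and was used for transversality by Tsujii \cite{Tsu00} and Levin \cite{Lev02}. The cohomological inequality for the Schwarzian derivative and the use of asymptotically holomorphic extensions follow Graczyk, Sands and \'Swi\k{a}tek \cite{GSS04,GSS05}. The final rescaling is modeled on arguments about invariant line fields \cite{McM94}.
\end{remark}

\begin{remark}[Scope]
The delay may have either sign. All orbits produced by sufficiently small delayed perturbations of a nondegenerate periodic orbit of an ordinary differential equation satisfy our embeddedness condition. We make no claim about solutions that violate it.
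\end{remark}

Section~\ref{sec:form} states the main theorem and describes how a periodic solution responds to perturbations. Section~\ref{sec:hyp} proves the density theorem for circle maps. Section~\ref{sec:an} determines the set of analyticity and completes the proof. Section~\ref{sec:vdp} treats the van der Pol equation, and Section~\ref{sec:con} concludes. The appendices contain the estimates behind Section~\ref{sec:hyp}.

\section{Formulation of the Problem and the Main Theorem}\label{sec:form}

Fix $h\in(0,\infty]$. Let $\X$ be the space of pairs $\lambda=(F,r)$, with $F\colon\R^{2d}\to\R^d$ and $r\colon\R^d\to\R$, that extend holomorphically to the tubes $\{|\im z|<h\}$. With locally uniform convergence on these tubes, $\X$ is a separable Fr\'echet space containing the polynomials.

Let $\T=\R/\Z$. We write a periodic solution as $x(t)=K(\om t)$, with $K\colon\T\to\R^d$ and $\om>0$. Then \eqref{sdde} becomes
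\begin{equation}\label{inv}
\om K'=F\circ\Gamma,\qquad \Gamma=(K,K\circ\eta),\qquad \eta(\theta)=\theta-\om\,r(K(\theta)).
\end{equation}
The \emph{delay map} $\eta$ is a smooth circle map of degree one. We call the solution \emph{simple} if $\Gamma\colon\T\to\R^{2d}$ is an embedding and, when $d=1$, the function $r'\circ K$ has no zeros.

A cycle of a circle map $\eta$ is \emph{attracting} if its multiplier has modulus less than one, \emph{repelling} if the modulus exceeds one, and \emph{hyperbolic} in either case. Let $\B(\eta)$ be the union of the basins of the attracting cycles, and let $J(\eta)=\T\setminus\B(\eta)$. A compact forward invariant set is \emph{expanding} if $|D\eta^n|>1$ on it for some $n$. The map $\eta$ is \emph{hyperbolic} if $J(\eta)$ is expanding.

\begin{theorem}\label{main}
Let $d\ge1$. There is a residual set $\mathcal R\subset\X$ such that, for every $(F,r)\in\mathcal R$ and every simple periodic solution $(K,\om)$, the following hold.
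\begin{enumerate}
\item[(i)] The delay map $\eta$ is hyperbolic.
\item[(ii)] $K$ is analytic near $\theta$ if and only if $\theta\in\B(\eta)$.
\end{enumerate}
In particular, $K$ is analytic on an open dense set of full measure, and fails to be analytic at every point of its complement, which is nonempty.
\end{theorem}

The last sentence follows from (i) and (ii). If $J(\eta)$ were empty, connectedness would force an iterate of $\eta$ to map $\T$ into a short arc. If $J(\eta)=\T$, an iterate would expand everywhere. Both are impossible in degree one. Finally, an expanding proper subset of $\T$ has measure zero \cite[Section III.2]{MS93}.

\subsection{The variational equation}

A continuous map from an open subset of a Fr\'echet space to a space of smooth maps on $\T$ is a \emph{differentiable family} if its restriction to each finite-dimensional affine subspace is $C^1$ with values in $C^k$, for every $k$. A differentiable family $\Phi$ of circle maps is \emph{rich} if $D\Phi(s)$ has dense range in $C^\infty(\T,\R)$ for every $s$.

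Linearizing \eqref{inv} in the direction $(\fh,\rh)\in\X$ gives
\begin{align}
\cL(\kh,\omh)&=\fh\circ\Gamma-\om B\,(K'\circ\eta)\,\rh(K),\label{var}\\
\widehat\eta&=-\omh\,r(K)-\om Dr(K)\kh-\om\,\rh(K),\label{vareta}
\end{align}
where
\begin{gather*}
\cL(\kh,\omh)=L\kh+\omh\,b,\qquad Lu=\om u'-Au-B\,(u\circ\eta),\qquad B=D_2F\circ\Gamma,\\
A=D_1F\circ\Gamma-\om B\,(K'\circ\eta)\,Dr(K),\qquad b=K'+B\,(K'\circ\eta)\,r(K).
\end{gather*}
The operator $\cL\colon C^1\times\R\to C^0$ is Fredholm of index one, and $\cL(K',0)=0$. A nonconstant solution is \emph{nondegenerate} if $\cL$ is onto.

\begin{lemma}\label{branch}
A nondegenerate solution $(K_0,\om_0)$ for $\lambda_0$ continues to a differentiable family $(K_\lambda,\om_\lambda)$ of nondegenerate solutions, defined near $\lambda_0$. Up to translation in $\theta$, this family contains all solutions near $(\lambda_0,K_0,\om_0)$ in $\X\times C^1\times\R$. Its derivative is the unique solution of \eqref{var} with $\int\kh\cdot K_0'=0$. This solution depends continuously in $C^{k+1}\times\R$ on the right-hand side in $C^k$.
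\end{lemma}

\begin{proof}
Composition is a $C^1$ map from $C^{k+1}\times C^k$ to $C^k$. Hence $\om K'-F\circ\Gamma\in C^k$ is a $C^1$ function of $(K,\om)\in C^{k+1}\times\R$ and of finitely many parameters. Restrict $K$ to the slice $S=\{\int K\cdot K_0'=0\}$, which contains a small translate of every $K$ near $K_0$. There $\cL$ is invertible for $k=0$, and hence for all $k$ by bootstrapping. Apply the implicit function theorem.
\end{proof}

We call such a family a \emph{branch}. Simplicity is an open condition along a branch.

\begin{lemma}\label{nondeg}
For a residual set of $\lambda\in\X$, all simple solutions are nondegenerate.
\end{lemma}

\begin{proof}
Fix a simple solution $(K_0,\om_0)$ for $\lambda_0$, and let $S$ be as above. Since $\Gamma$ is injective, the functions $\fh\circ\Gamma$ with $\fh$ polynomial are dense in $C^0$. So there is a finite-dimensional space $V$ of polynomials such that $\cL(S\times\R)+V\circ\Gamma=C^0$. This remains true for $\lambda$ in a neighborhood $\U$ of $\lambda_0$ and $(K,\om)$ in a neighborhood of a small closed ball $\mathcal N\subset S\times\R$ about $(K_0,\om_0)$.

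The set of $\lambda\in\U$ with a degenerate solution in $\mathcal N$ is closed in $\U$, because \eqref{inv} bounds such solutions in $C^2$ along convergent sequences of parameters. Over each affine space $\lambda+V$, the solutions near $\mathcal N$ form a $C^1$ manifold of dimension $\dim V$. Degenerate solutions are critical points of its projection to $\lambda+V$, so by Sard's theorem our set has empty interior. Countably many of these neighborhoods cover all simple solutions up to translation.
\end{proof}

The phase of a solution is arbitrary, so we associate to a branch the family
\begin{equation}\label{family}
\Phi(\lambda,\tau)(\theta)=\eta_\lambda(\theta+\tau)-\tau,\qquad\tau\in\R.
\end{equation}
This is the delay map of $K_\lambda(\cdot+\tau)$. Varying $\tau$ adds a multiple of $K'$ to $\kh$.

\begin{lemma}\label{rich}
For a branch of simple solutions over $\U\subset\X$, there is an open dense set $\U'\subset\U$ such that $\Phi$ is rich on $\U'\times\R$.
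\end{lemma}

\begin{proof}
Since $\Gamma$ is an embedding, the functions $\fh\circ\Gamma$ with $\fh$ polynomial are dense in $C^\infty$. Let $\U'$ be the open set where $Dr\circ K_\lambda$ has no zeros. If $d=1$, then $\U'=\U$. If $d\ge2$, take $\rh$ linear and choose $\fh$ to make the right-hand side of \eqref{var} very small. The resulting variation of $Dr\circ K_\lambda$ is uniformly close to the constant $D\rh$. On the affine space through $\lambda$ spanned by $d$ such directions, $(\lambda,\theta)\mapsto Dr(K_\lambda(\theta))$ is therefore locally a submersion. Its zero set is a $C^1$ curve, whose projection to that space has measure zero. Thus $\U'$ is dense.

Let $\lambda\in\U'$ and $v\in C^\infty(\T,\R)$. It suffices to consider $\tau=0$. Put
\[
u=-\frac{v\,\nabla r(K)}{\om|\nabla r(K)|^2},
\]
and take polynomials with $\fh_n\circ\Gamma\to Lu$ in $C^\infty$. The variations of the solution in the directions $(\fh_n,0)$ converge to $(u-cK',0)$ for some constant $c$. Varying $\tau$ removes $cK'$, and then $\widehat\eta\to v$ by \eqref{vareta}.
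\end{proof}

\section{Hyperbolicity in Families of Circle Maps}\label{sec:hyp}

All circle maps below are $C^\infty$ and of degree one.

\begin{theorem}\label{dense}
In a rich family of circle maps, the hyperbolic parameters are open and dense.
\end{theorem}

\subsection{Background and the main estimate}

We use the following results. The Schwarzian derivative is $S\eta=\eta'''/\eta'-\frac32(\eta''/\eta')^2$.
\begin{enumerate}
\item[(F1)] Suppose that all cycles of $\eta$ are hyperbolic and that $\eta$ is not conjugate to an irrational rotation. Then every compact forward invariant subset of $J(\eta)$ without critical points is expanding \cite{Man85}, \cite[Section III.5]{MS93}.
\item[(F2)] If all critical points of $\eta$ are nondegenerate, the periods of its nonrepelling cycles are bounded \cite[Chapter IV, Theorem B]{MS93}.
\item[(F3)] If all critical points of $\eta$ are nondegenerate, each critical point outside the basins of the periodic attractors has a neighborhood $U$ such that $S\eta^{n+1}(x)<0$ whenever $n\ge0$, $\eta^n(x)\in U$ and $D\eta^{n+1}(x)\neq0$ \cite[Theorem C]{SV04}.
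\item[(F4)] Hyperbolic circle maps are dense in the $C^\infty$ topology \cite[Theorem 2]{KSS07}. They form an open set \cite[Section III.2]{MS93}.
\end{enumerate}

Call $\eta$ \emph{tame} if it has critical points, all of them are nondegenerate, and all its cycles are hyperbolic. By (F2), a tame map has finitely many attracting cycles. A \emph{trap} is a compact set $Y\subset\B(\eta)$ that contains these cycles and satisfies $\eta(Y)\subset\inter Y$. It is empty if there are no attracting cycles. Preimages of traps are traps, so every compact subset of $\B(\eta)$ lies in the interior of one. For $g$ near $\eta$ we still have $g(Y)\subset\inter Y$, and $Y$ is attracted to the continuations of these cycles. In particular, $\partial Y$ contains no periodic point of $g$.

For $g$ near a tame map, a \emph{normal at $g$} is a real multiple of the derivative at $g$ of one of the following functions:
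\begin{enumerate}
\item[(a)] $g\mapsto g^n(c(g))$, where $n\ge1$ and $c(g)$ is a critical point;
\item[(b)] the multiplier of an attracting cycle.
\end{enumerate}
A normal is a finitely supported distribution on $\T$. In case (a), with $c_j=g^j(c)$, it is a multiple of
\begin{equation}\label{normal}
v\longmapsto\sum_{j=0}^{n-1}Dg^{n-1-j}(c_{j+1})\,v(c_j).
\end{equation}
This is nonzero if $c_n$ is not periodic, since $c_0,\dots,c_{n-1}$ are then distinct. In case (b) the derivative has order at most one and is supported on the cycle. It is nonzero if the multiplier is nonzero, as one sees by changing $g'$ at one point of the cycle.

The next proposition says that normals cannot escape to high frequencies, however long the orbits defining them. Let $\|\ell\|$ denote the norm dual to $C^{25}(\T)$.

\begin{proposition}\label{key}
Let $\eta$ be tame, let $g_k\to\eta$ in $C^\infty$, and let $\ell_k$ be a normal at $g_k$ with $\|\ell_k\|=1$. Then $\ell_k$ does not tend to zero in the sense of distributions.
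\end{proposition}

The proof is given in Appendix~\ref{app:key}.

\subsection{Proof of Theorem~\ref{dense}}

Openness is part of (F4). Let $\Phi$ be the family.

\emph{Step 1: generic properties.} Richness allows us to prescribe the variations of finitely many jets at distinct points. Near any $s_0$, compactness gives a finite-dimensional space $V$ such that $(s,x)\mapsto\Phi(s)'(x)$ is a submersion on $(s_0+V)\times\T$. By Sard's theorem, all critical points are nondegenerate for an open dense set of parameters.

The parameters with a nonhyperbolic cycle of minimal period $n$, whose points are at least $1/j$ apart, form a closed set. At a point $s_0$ of this set, choose $V$ so that $(s,x)\mapsto(\Phi(s)^n(x)-x,D\Phi(s)^n(x))$ is a submersion at all such cycles; here $D$ refers to $x$. The nearby nonhyperbolic cycles of this kind lie in a $C^1$ submanifold of codimension two in $(s_0+V)\times\T$, which projects to a null set. Hence all cycles are hyperbolic for a residual set of parameters.

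\emph{Step 2: diffeomorphisms.} Consider an open set of parameters without critical points, and choose a direction $e$ with $D\Phi(s_0)e>0$. An irrational rotation number strictly increases in this direction, so rational rotation numbers occur. By varying jets along a cycle we make that cycle hyperbolic, and it then persists on an open set. This open set contains a hyperbolic parameter by Step~1 and (F1).

\emph{Step 3: a maximal parameter.} Now consider an open set of parameters with critical points, all nondegenerate. Let $\nu(s)$ be the number of attracting cycles of $\Phi(s)$ plus the number of critical points in $\B(\Phi(s))$. It is lower semicontinuous, and it is finite on the residual set of tame parameters. By Baire's theorem it is bounded on an open subset, and hence constant on a smaller one. Choose $s_0$ in this last set with $\eta=\Phi(s_0)$ tame. We claim that $\eta$ is hyperbolic. Suppose not. By (F1), some critical point $c$ lies in $J(\eta)$.

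Fix a trap $Y$. We show that every $C^\infty$ neighborhood of $\eta$ contains a map $g$ with one of these properties:
\begin{enumerate}
\item[(a)] $g^n(c(g))\in\partial Y$ for some $n\ge1$;
\item[(b)] $g$ has an attracting cycle outside $Y$, with nonzero multiplier.
\end{enumerate}
Take a hyperbolic $g$ near $\eta$, using (F4). If it has an attracting cycle outside $Y$, a further small perturbation gives (b). Otherwise $g^n(c(g))\in Y$ for some $n$. Since $\eta^n(c)\notin Y$, some map on the segment from $\eta$ to $g$ satisfies (a).

\emph{Step 4: moving $g$ into the family.} There are a finite-dimensional Euclidean space $V$ of parameter directions, a number $\kappa>0$ and a $C^\infty$ neighborhood $\mathcal W$ of $\eta$ such that
\begin{equation}\label{transv}
\bigl|\ell\circ D\Phi(s_0)|_V\bigr|\ge2\kappa\|\ell\|\quad\text{for every normal $\ell$ at every $g\in\mathcal W$.}
\end{equation}
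Indeed, choose $e_1,e_2,\dots$ with $D\Phi(s_0)e_j$ dense in $C^\infty$. If \eqref{transv} always failed, there would be $g_k\to\eta$ and unit normals with $|\ell_k(D\Phi(s_0)e_j)|\le1/k$ for $j\le k$. This contradicts Proposition~\ref{key}.

Choose $\delta>0$ so small that, for $s\in V$ with $|s|\le\delta$, we have $\nu(s_0+s)=\nu(s_0)$ and $\Phi(s_0+s)\in\mathcal W$, and \eqref{transv} holds with $D\Phi(s_0+s)$ and $\kappa$ in place of $D\Phi(s_0)$ and $2\kappa$. Take $g=\eta+w$ as in Step~3, with $w$ so small that $\|w\|_{C^{25}}<\kappa\delta$ and
\[
g_{s,t}=\Phi(s_0+s)+(1-t)w\in\mathcal W\qquad(|s|\le\delta,\ 0\le t\le1).
\]
Let $a(s,t)$ be $g_{s,t}^n(c(g_{s,t}))$ in case (a), and the multiplier of the continued cycle in case (b). If $\ell$ is the corresponding normal, then $\partial_ta=-\ell(w)$ and $|\nabla_sa|\ge\kappa\|\ell\|$. By Peano's theorem, the problem
\[
\dot s=-\partial_ta\,\frac{\nabla_sa}{|\nabla_sa|^2},\qquad s(0)=0,
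\]
has a local solution. Along it $a$ is constant and $|\dot s|\le\|w\|_{C^{25}}/\kappa<\delta$.

This solution extends to $t=1$. To see this, note that $s(t)$ has a limit at the end of any interval of existence. In case (a) the relation $g^n(c)\in\partial Y$ passes to the limit. In case (b) the cycles accumulate on a fixed point of the same iterate with the same multiplier, and this point has a unique local continuation. The cycle stays outside $Y$ because it cannot meet $\partial Y$. In both cases the normal at the limit is nonzero, so the solution continues.

Thus $\Phi(s_0+s(1))$ satisfies (a) or (b). For $\mathcal W$ small, it retains the attracting cycles and attracted critical points of $\eta$, and it has at least one more of either. This contradicts the constancy of $\nu$. \qed

\section{The Set of Analyticity}\label{sec:an}

\subsection{Attracting cycles}

\begin{lemma}\label{transport}
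Let $(K,\om)$ solve \eqref{inv}. If $K$ is analytic near $\eta(\theta)$, then it is analytic near $\theta$. The converse holds if $\eta'(\theta)\ne0$ and $B(\theta)$ is invertible.
\end{lemma}

\begin{proof}
If $K_1$ is the analytic germ of $K$ at $\eta(\theta)$, then near $\theta$ the function $K$ solves the analytic ordinary differential equation $\om K'(t)=F(K(t),K_1(t-\om r(K(t))))$. Conversely, the analytic implicit function theorem, applied to $\om K'=F(K,K\circ\eta)$, shows that $K\circ\eta$ is analytic near $\theta$. There $\eta$ is an analytic local diffeomorphism.
\end{proof}

\begin{lemma}\label{basin}
Every solution of \eqref{inv} is analytic on $\B(\eta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{transport} it suffices to consider an attracting cycle $(\theta_j)_{j\in\Z/n\Z}$. Choose $a_j>0$ with $|\eta'(\theta_j)|a_j<a_{j+1}$. Consider the tuples $(u_j)$ of functions on $\{z\in\R:|z|\le\rho a_j\}$ such that $u_j(0)=K(\theta_j)$ and $u_j(z)-K'(\theta_j)z$ is $\delta$-Lipschitz. They form a complete space in the supremum metric. The functions
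\[
\eta_j(z)=z-\om\bigl(r(u_j(z))-r(K(\theta_j))\bigr)
\]
satisfy $|\eta_j(z)-\eta'(\theta_j)z|\le C(\delta+\rho)|z|$. For small $\delta$ and $\rho$ we can therefore define the operator
\[
u_j\longmapsto K(\theta_j)+\frac1\om\int_0^zF(u_j,u_{j+1}\circ\eta_j).
\]
The derivative of the image is $K'(\theta_j)+O(\rho)$, and the Lipschitz constant of the operator is $O(\rho)$. Decreasing $\rho$, we obtain a contraction of our space, whose fixed point is $(K(\theta_j+\cdot))_j$. The same estimates hold for holomorphic functions on the complex discs $|z|\le\rho a_j$ that are real on the real axis. The holomorphic fixed point restricts to the real one.
\end{proof}

\subsection{Repelling cycles}

\begin{proposition}\label{repel}
Consider a branch of simple solutions over an open set $\U\subset\X$, with a continuously varying repelling cycle $(\theta_j(\lambda))_{j\in\Z/n\Z}$ of $\eta_\lambda$ on which $B$ is invertible. The set of $\lambda$ for which $K_\lambda$ is analytic at some point of this cycle is meager.
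\end{proposition}

\begin{proof}
By Lemma~\ref{transport}, this set is the union over $M\ge1$ of the closed sets
\[
\{\lambda:\ |K_\lambda^{(k)}(\theta_j(\lambda)+t)|\le M^{k+1}k!\ \text{ for all $j$, $k$ and $|t|\le1/M$}\}.
\]
Suppose that one of them has an interior point $\lambda=(F,r)$, with solution $(K,\om)$.

Choose $a_j>0$ with $|\eta'(\theta_j)|a_j>a_{j+1}$. Let $D_t$ be the union of the closed complex discs of radii $t\rho a_j$ about the $\theta_j$, and put $D=D_1$ and $E=\eta(D)$. For $\rho$ small, these discs are disjoint, the functions $K,\eta,A,B^{\pm1},b$ are holomorphic near $E$, and $\eta$ is univalent near $D$. Moreover $D\subset\inter E$, and there is $\kappa<1$ with $\eta^{-1}(D_t)\subset\inter D_{\kappa t}$ for $0<t\le1$. Subscripts on norms indicate the set on which a supremum is taken.

\emph{Step 1: all variations are analytic near the cycle.} Let $K_s$ be the solution for $(F+s\fh,r)$, and put $u_s=K_s-K$. For small $s$ the $K_s$ are holomorphic and uniformly bounded on a fixed neighborhood of $E$. They converge to $K$ there by Vitali's theorem, and \eqref{inv} holds on $D$ by the identity theorem. We also have $|\om_s-\om|+\|u_s\|_\T=O(s)$ and
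\[
K_s\circ\eta_s-K\circ\eta=u_s\circ\eta+O(|u_s|+|s|)\quad\text{on }D.
\]
Subtracting the two equations and using the invertibility of $D_2F$ gives
\[
\|u_s\|_E\le C\bigl(\|u_s\|_D+\|u_s'\|_D+|s|\bigr).
\]
By Montel's theorem and the identity theorem, for each $\ep>0$ there is $C_\ep$ such that $\|u\|_D+\|u'\|_D\le\ep\|u\|_E+C_\ep\|u\|_{D\cap\T}$ for all holomorphic $u$. Hence $\|u_s\|_E=O(s)$, and $\kh=\lim u_s/s$ is holomorphic in $\inter E$.

\emph{Step 2: a local obstruction.} Let $\mathcal A(D)$ be the space of continuous functions $D\to\C^d$ that are holomorphic inside. The operator $L\colon\mathcal A(E)\to\mathcal A(D)$ is a compact perturbation of the isomorphism $u\mapsto-B(u\circ\eta)$. Its restriction to the functions vanishing on the cycle thus has negative index. So there is a nonzero continuous functional $\Lambda$ on $\mathcal A(D)$ that annihilates the range of this restriction. Equivalently,
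\begin{equation}\label{obst}
|\Lambda(Lu)|\le C\max_j|u(\theta_j)|.
\end{equation}
Given $v\in\mathcal A(D)$, put $u=-(B^{-1}v)\circ\eta^{-1}$ and $\mathcal Tv=Au-\om u'$. Then $Lu=v-\mathcal Tv$, so \eqref{obst} and Cauchy's estimates give
\[
|\Lambda(v)|\le|\Lambda(\mathcal Tv)|+C\max_j|v(\theta_j)|,\qquad \|\mathcal Tv\|_{D_t}\le C_t\|v\|_{D_{\kappa t}}.
\]
Iterating, we obtain $|\Lambda(v)|\le C'_t\|v\|_{D_t}$ for every $t\in(0,1]$. By Taylor approximation, $\Lambda$ extends to all holomorphic germs at the cycle, and \eqref{obst} holds for germs.

\emph{Step 3: the obstruction is a measure.} Since $\Gamma$ is an embedding, there is a real linear form $\xi$ on $\R^{2d}$ such that $\zeta=\xi\circ\Gamma$ takes distinct values at the $\theta_j$ and $\zeta'(\theta_j)\neq0$. Let $I=\zeta(\T)$. For a polynomial $p\colon\R\to\R^d$, take $\fh=p\circ\xi$. Then $L\kh+\omh b=p\circ\zeta$, and Lemma~\ref{branch} gives $\|\kh\|_\T+|\omh|\le C\|p\|_I$. By Step~1 and \eqref{obst},
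\[
|\Lambda(p\circ\zeta)|\le C\|p\|_I.
\]
Thus $\Lambda(p\circ\zeta)=\int_Ip\cdot dm$ for a $\C^d$-valued measure $m$. Expanding in powers of $1/w$ shows that, for $e\in\C^d$ and large $w$,
\[
\int_I\frac{e\cdot dm(t)}{w-t}=\Lambda\Bigl(\frac e{w-\zeta}\Bigr).
\]
By Step~2, the right-hand side is holomorphic outside the finite set $\{\zeta(\theta_j)\}$. By Stieltjes inversion, $m$ is concentrated on that set. By Runge's theorem, complex polynomials in $\zeta$ approximate any germ uniformly on a small $D_t$. Hence $\Lambda(v)=\sum_jm_j\cdot v(\theta_j)$ for some $m_j\in\C^d$.

Now \eqref{obst} gives $\sum_jm_j\cdot u'(\theta_j)=0$ for every germ $u$ vanishing on the cycle. So all $m_j$ vanish and $\Lambda=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{sec:proof}

By Lemma~\ref{nondeg} we may consider only nondegenerate solutions. Countably many branches contain all simple nondegenerate solutions up to translation. It therefore suffices to show that (i) and (ii) hold outside a meager set on one branch. By Lemma~\ref{rich} and Theorem~\ref{dense}, (i) holds on an open dense set, and we restrict to that set. By Lemma~\ref{basin}, it remains to prove nonanalyticity on $J(\eta_\lambda)$.

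Eventually periodic points are dense in $J(\eta_\lambda)$. Indeed, inverse branches along orbits in $J(\eta_\lambda)$ are defined on intervals of a fixed size and contract exponentially. Any such orbit has arbitrarily late near returns. These produce repelling periodic points, which pull back close to the initial point. Since nonanalyticity is a closed condition on $\theta$, we need only treat eventually periodic points.

Such a point solves $\eta_\lambda^{k+n}(\theta)=\eta_\lambda^k(\theta)$ nondegenerately, and so has a local continuation $\theta(\lambda)$. Countably many continuations account for all these points at all parameters. Fix one. We claim that $B$ is invertible at $\theta(\lambda)$ for an open dense set of $\lambda$. Let $v_0=K(\eta(\theta))$, let $H$ be a $d\times d$ matrix, and take
\begin{equation}\label{osc}
\fh(u,v)=N^{-1}H\sin(N(v-v_0)),\qquad\rh=0,
\end{equation}
with the sine applied componentwise. The variations of $K$, $\om$ and $\theta$ are $O(1/N)$, so that of $B(\theta)$ is $H+O(1/N)$. The map $\lambda\mapsto B_\lambda(\theta(\lambda))$ thus has surjective derivative and is open, which proves the claim.

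Apply the claim to each point in the finite orbit of $\theta(\lambda)$. By Proposition~\ref{repel}, outside a meager set $K_\lambda$ is not analytic on the cycle where this orbit lands. Since $\eta_\lambda'\ne0$ on $J(\eta_\lambda)$, Lemma~\ref{transport} shows that $K_\lambda$ is not analytic at $\theta(\lambda)$. \qed

\section{The Van der Pol Example}\label{sec:vdp}

In the setting of \cite{GLMY}, an ordinary differential equation is fixed and only its delayed perturbation varies:
\begin{equation}\label{pert}
\dot x(t)=f(x(t))+P\bigl(x(t-r(x(t)))\bigr).
\end{equation}
These equations form a nowhere dense subset of $\X$, so they need a separate statement. We take $f$, $P$ and $r$ holomorphic on the tube of Section~\ref{sec:form}, with the same topology. The small parameter is absorbed into $P$.

\begin{theorem}\label{vdp}
Suppose that $\dot x=f(x)$ has a nonconstant periodic orbit for which $1$ is an algebraically simple Floquet multiplier. For every $r_0$, this orbit continues to a periodic solution of \eqref{pert} for $(P,r)$ in a neighborhood of $(0,r_0)$. The conclusions of Theorem~\ref{main} hold for this solution on a residual subset of the neighborhood.
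\end{theorem}

This applies, for every $\mu>0$, to the hyperbolic limit cycle of
\[
\dot x_1=x_2,\qquad\dot x_2=\mu(1-x_1^2)x_2-x_1 .
\]
So for generic small analytic perturbations, the continued van der Pol orbit is analytic almost everywhere, yet its Fourier coefficients do not decay exponentially.

\begin{proof}
At $P=0$ the orbit is nondegenerate and $K$ is an embedding, and both properties persist. The operator
\[
\cL_0(\kh,\omh)=\om\kh'+\omh K'-Df(K)\kh-B\,(\kh\circ\eta)
\]
equals $\cL$ at $P=0$, so it is invertible on $S\times\R$ for nearby parameters. Given $v\in C^\infty(\T,\R)$, solve $\cL_0(\kh,\omh)=B(K'\circ\eta)v$. Then choose polynomials $\rh_n$ with
\[
\rh_n\circ K\longrightarrow-\om^{-1}(v+\omh\,r(K))-Dr(K)\kh\quad\text{in }C^\infty.
\]
With this limit in place of $\rh(K)$ and with $\fh=0$, the pair $(\kh,\omh)$ solves \eqref{var}, and \eqref{vareta} gives $\widehat\eta=v$. Hence the family \eqref{family} is rich.

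The rest of Section~\ref{sec:proof} uses only the perturbations \eqref{osc} and $p\circ\xi$. The first depends only on the delayed state. For the second, $K\circ\eta$ is injective on a repelling cycle and has nonzero derivative there. So $\xi$ can also be chosen to depend only on the delayed state.
\end{proof}

\section{Conclusion}\label{sec:con}

For a generic analytic equation \eqref{sdde}, the dynamics of the delay map determines exactly where a simple periodic solution is analytic, and analytic and nonanalytic times both occur. The failure of analytic norms in existence proofs for these orbits is therefore a feature of the problem itself.

Two limitations should be kept in mind. We have not treated solutions that fail to be simple, for which the variations of the delay map may satisfy constraints. Also, genericity is meant in the sense of Baire. We do not expect the same conclusion for almost every parameter in finite-dimensional families, since Diophantine rotations and stochastic circle maps typically occupy sets of positive measure.

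\appendix

\section{An Inequality for the Schwarzian Derivative}\label{app:schwarz}

For a circle map $g$ and a function $\varphi$ on $\T$, put
\[
H_g=(g'')^2-\tfrac23g'g'''+(g')^2\bigl((g')^2\,\varphi\circ g-\varphi\bigr).
\]

\begin{lemma}\label{cohom}
If $\eta$ is tame, there is $\varphi\in C^\infty(\T,\R)$ such that $H_\eta>0$ on $J=J(\eta)$.
\end{lemma}

\begin{proof}
Let $T\varphi=(\eta')^2\varphi\circ\eta$ and $s=-\frac23S\eta$. The function $s$ is continuous with values in $(-\infty,+\infty]$, and is infinite exactly at the critical points. There $H_\eta>0$, and elsewhere $H_\eta=(\eta')^2(s+T\varphi-\varphi)$.

Suppose the lemma fails. Then, for each $n$, the affine space of functions $\min(s,n)+T\varphi-\varphi$ misses the open cone of positive functions in $C(J)$. The Hahn--Banach theorem and a weak limit as $n\to\infty$ give a probability measure $m$ on $J$ with
\[
\int T\varphi\,dm=\int\varphi\,dm\quad\text{for all }\varphi,\qquad\int s\,dm\le0.
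\]
Thus $s\in L^1(m)$, the operator $T$ is an isometry of $L^1(m)$, and the critical points and their preimages have measure zero.

Let $U$ be the union of the open neighborhoods given by (F3) for the critical points in $J$. The points of $J$ that never enter $U$ form an expanding set by (F1). This set has measure zero, because $\int(D\eta^n)^2dm=1$ for all $n$. In particular $m(U)>0$.

Define an increasing sequence in $L^1(m)$ by $M_0=0$ and $M_{n+1}=\max(0,s+1_{U^c}TM_n)$. If $x$ first enters $U$ at time $n$ and is not precritical, then
\[
M_{n+1}(x)\ge\sum_{j=0}^nT^js(x)=-\tfrac23S\eta^{n+1}(x)>0.
\]
So the sets $\{M_n>0\}$ increase to a set of full measure. As in Hopf's maximal lemma,
\[
\int_{\{M_{n+1}>0\}}s\,dm\ge\int M_{n+1}\,dm-\int_{U^c}TM_n\,dm\ge\int_UTM_n\,dm.
\]
The last integral increases with $n$ and is eventually positive. Hence $\int s\,dm>0$, a contradiction.
\end{proof}

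\section{Proof of Proposition~\ref{key}}\label{app:key}

Suppose that $\ell_k\to0$ as distributions. By the Arzel\`a--Ascoli theorem, $\ell_k\to0$ in the norm dual to $C^{26}$. We usually drop the index $k$. Constants $c,C>0$ are independent of $k$, and $\ep$ denotes various positive quantities tending to zero as $k\to\infty$. We work on the cylinder $\C/\Z$, with coordinate $z=x+iy$, and integrate with respect to area. No attempt is made to optimize the exponents.

\subsection{Extension of the maps}

Put $G(x+iy)=\sum_{j=0}^{30}g^{(j)}(x)(iy)^j/j!$. On a sufficiently thin strip $\Sigma=\{|y|<\rho\}$, independent of $k$,
\begin{equation}\label{ah}
|\db G|\le C|y|^{30},\qquad|\db\partial G|\le C|y|^{29},\qquad|\partial G|\ge c\operatorname{dist}(z,\operatorname{Crit}g)\ge c|y|.
\end{equation}
Hence $G$ is an orientation-preserving local diffeomorphism away from the critical points of $g$, with Jacobian at least $\frac12|\partial G|^2$. Its multiplicity on $\Sigma$ is uniformly bounded. Indeed, it is uniformly locally injective away from the critical points, and it has degree two on a disc of fixed size about each of them.

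Take $\varphi$ from Lemma~\ref{cohom}, and a trap $Y$ whose interior contains $\{H_\eta\le0\}$. Consider the metric $\sigma=|y|^{-1}e^{y^2\varphi(x)/2}|dz|$. With $a=y^{-1}\im G=g'-\frac16y^2g'''+O(y^4)$, Taylor expansion gives
\[
(|\partial G|-|\db G|)^2=a^2+y^2\bigl((g'')^2-\tfrac23g'g'''\bigr)+O(y^4).
\]
Multiplying by $\exp(y^2a^2\varphi(\re G)-y^2\varphi(x))$ gives $a^2+y^2H_g+O(y^4)$. The square of the least expansion of $\sigma$ is this quantity divided by $a^2$. For $\rho$ small and $k$ large we conclude that
\begin{equation}\label{expand}
G^*\sigma\ge(1+cy^2)\,\sigma
\end{equation}
at all $z\in\Sigma$ such that $G(z)$ is not real and $x$ is in a fixed neighborhood of $\overline{\T\setminus Y}$.

There is also $n_0$ with $|D\eta^{n_0}|\le1/4$ on $Y$. Decreasing $\rho$, we may assume that an orbit in $\Sigma$ whose real part enters $Y$ stays over $Y$, and that its height $|y|$ is then at least halved by any $n_0$ further steps.

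\subsection{The Cauchy transform of the normal}

The function $Q(z)=\ell\bigl(g'\cot\pi(\cdot-z)\bigr)$ is holomorphic except for finitely many real poles. These are simple in case (a). In case (b) they are at most double and lie on the attracting cycle. The convergence of $\ell_k$ gives
\begin{equation}\label{weak}
|Q(z)|\le\ep|y|^{-27}\qquad(0<|y|\le1).
\end{equation}
Since $\db\cot\pi z=\delta_0$, we have
\begin{equation}\label{CP}
\ell(g'\beta)=\int Q\,\db\beta
\end{equation}
for every continuous, compactly supported $\beta$ that is smooth off $\T$ and has $\db\beta=O(y^2)$.

Fix a cutoff $\chi(y)\in[0,1]$, supported in $\Sigma$ and equal to one near $\T$. Fix smooth functions $b_i$ on $\T$, equal to one near the $i$th critical point of $\eta$ and to zero near the others. Let $c_i$ be the critical points of $g$. Any smooth $v$ can be written as $\sum v(c_i)b_i+g'\beta$ with $\|\beta\|_{C^{24}}\le C\|v\|_{C^{25}}$. Apply \eqref{CP} to $\chi$ times the Taylor extension of $\beta$ of order $23$. This gives
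\[
1=\|\ell\|\le\ep+C\max_{0<|y|\le1}|y|^{23}|Q|.
\]
The maximum is thus bounded away from zero. Dividing $\ell$ by it, we may assume that it equals one, while \eqref{weak} and the convergence $\ell_k\to0$ still hold. By symmetry it is attained at a point $z_k=x_k+iy_k$ with $y_k>0$, and \eqref{weak} forces $y_k\to0$. Along a subsequence, the functions
\[
q_k(\zeta)=y_k^{23}\,Q(x_k+y_k\zeta)
\]
converge locally uniformly in the upper half-plane to a holomorphic $q$. The function $(\im\zeta)^{23}|q(\zeta)|$ attains its maximum, equal to one, at $\zeta=i$. Hence
\begin{equation}\label{23}
|q'(i)/q(i)|\ge23.
\end{equation}
We shall show that $q$ is the square of the derivative of a univalent function on $\Delta=\{|\zeta-i|<\frac12\}$, which is incompatible with \eqref{23}.

\subsection{Almost invariance}

For a function $\mu$ on $\Sigma$, extended by zero, define
\[
\mathcal P\mu=\chi\,e^{-|y|^{27}}\,(\mu\circ G)\,\overline{\partial G}/\partial G.
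\]

\begin{lemma}\label{almost}
Let $\mu$ be measurable with $|\mu|\le1$. In case (b), assume that $\mu$ vanishes near the cycle. Then $|\int Q\,(\mu-\mathcal P\mu)|\le\ep$, with $\ep$ independent of $\mu$.
\end{lemma}

\begin{proof}
Preimages of null sets under $G$ are null. By dominated convergence we may therefore take $\mu$ smooth and compactly supported in $\Sigma\setminus\T$. Let $\alpha=\cot(\pi\,\cdot)*\mu$. Then $\db\alpha=\mu$, $|\alpha|\le C$, $\|\partial\alpha\|_{L^2(G(\Sigma))}\le C$, and $\ell(g'\alpha)=\int Q\mu$.

Let $v=\sum\alpha(g(c_i))b_i$, let $V$ be its Taylor extension of order $30$, and put
\[
\beta=\chi\,\frac{\alpha\circ G-V}{\partial G}.
\]
The numerator is $O(|z-c_i|^2)$ at $c_i$, so $\beta$ is continuous. On $\T$ we have $g'\beta=\alpha\circ g-v$. Differentiating and using \eqref{ah},
\[
\bigl|\db\beta-\mathcal P\mu\bigr|\le C|y|^{27}\bigl(1+|\partial\alpha\circ G|\,|\partial G|\bigr).
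\]
The expression in parentheses is bounded in $L^2(\Sigma)$, by change of variables and the bounded multiplicity of $G$. Hence $|\int Q(\db\beta-\mathcal P\mu)|\le\ep$ by \eqref{weak}. By \eqref{CP},
\[
\int Q\,(\db\beta-\mu)=\ell(\alpha\circ g-g'\alpha)-\ell(v).
\]
The last term is at most $C\sum|\ell(b_i)|\le\ep$ in modulus. In case (b) the first term vanishes, because multipliers are invariant under conjugacy. In case (a) the sum \eqref{normal} telescopes, and the first term is $\alpha(g^n(c))\,\ell(1-g')$. This also tends to zero.
\end{proof}

Let $D=\{|z-z_k|<y_k/2\}$. For $\mu$ vanishing outside $D$, with $|\mu|\le1$, put
\[
\widetilde\mu=\sum_{n\ge0}(1_{D^c}\mathcal P)^n\mu,\qquad R\mu=1_D\mathcal P\widetilde\mu .
\]
The $n$th term vanishes except at points that first enter $D$ at time $n$, so $|\widetilde\mu|\le1$. In case (b), $\widetilde\mu$ vanishes near the cycle, because the cycle attracts a complex neighborhood under $G$. Since $\widetilde\mu-\mathcal P\widetilde\mu=\mu-R\mu$, Lemma~\ref{almost} gives
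\begin{equation}\label{returns}
\Bigl|\int Q\,(\mu-R^n\mu)\Bigr|\le n\ep\qquad(n\ge1).
\end{equation}
If the orbit of $z\in D$ stays in $\Sigma$ until its $n$th return to $D$, at time $t$, then
\begin{equation}\label{product}
R^n\mu(z)=\mu(G^tz)\prod_{j<t}\bigl(\chi\,e^{-|y|^{27}}\,\overline{\partial G}/\partial G\bigr)(G^jz).
\end{equation}
Otherwise $R^n\mu(z)=0$.

Now fix $\mu=1_D\overline Q/|Q|$, and put $e_n=1-\re(\overline\mu\,R^n\mu)\ge0$ on $D$. Identify $D$ with $\Delta$ by $z=x_k+y_k\zeta$. Then \eqref{returns} gives
\[
\int_\Delta e_n|q_k|\le n\,\ep\,y_k^{21}.
\]
Let $N=\lceil y_k^{-3}\rceil$ and $N'=\lceil y_k^{-10}\rceil$. Call a point of $\Delta$ \emph{good} if
\[
e_N\le y_k^{18}\qquad\text{and}\qquad e_n\le y_k\ \text{ for all }n\le N',
\]
and let $Z$ be the set of the other points. By Markov's inequality,
\[
\int_Z|q_k|\le\ep\bigl(Ny_k^3+N'^2y_k^{20}\bigr)\longrightarrow0.
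\]
Since $q\not\equiv0$, the area of $Z$ tends to zero. The Hardy--Littlewood maximal inequality therefore provides good points $\zeta_k\to i$ with
\begin{equation}\label{density}
\sup_{t>0}\,t^{-2}\operatorname{area}\bigl(Z\cap\{|\zeta-\zeta_k|<t\}\bigr)\longrightarrow0.
\end{equation}

\subsection{An inverse branch}

Let $w_0=x_k+y_k\zeta_k$ and $w_j=G^j(w_0)$, and let $t$ be the time of the $N$th return to $D$. By \eqref{product} and the bound on $e_N$,
\begin{equation}\label{heights}
\sum_{j<t}|\im w_j|^{27}\le2y_k^{18}.
\end{equation}
The orbit returns to $D$ at least $N'$ times without leaving $\Sigma$, while an orbit over $Y$ visits $D$ at most $2n_0$ times. Hence $\re w_j\notin Y$ for $j\le t$.

Let $D'=\{|z-z_k|<3y_k/4\}$. Segments in $D'$ starting at $w_t$ have bounded $\sigma$-length. Lift them successively under $G$ to paths starting at $w_{t-1},\dots,w_0$. A path of bounded $\sigma$-length from $w_j$ stays within distance $C|\im w_j|$ of $w_j$, at heights comparable to $|\im w_j|$. By \eqref{heights}, $G$ is a local diffeomorphism there and \eqref{expand} applies. So all the lifts exist, and lifting does not increase length. They define an inverse branch $\psi$ of $G^t$ on $D'$ with $\psi(w_t)=w_0$. It has the following properties.
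\begin{enumerate}
\item[(1)] It contracts $\sigma$ by a factor at most $(1+cy_k^2)^{-N}$, which tends to zero. In the coordinate $\zeta$, the set $\psi(D')$ therefore shrinks to $i$.
\item[(2)] By \eqref{heights}, each point of $\psi(D')$ visits $D$ at most $Cy_k^{-9}\le N'$ times up to time $t$.
\item[(3)] By \eqref{ah} and \eqref{heights}, $\sum_{j<t}|\db G/\partial G|\circ G^j\to0$ uniformly on $\psi(D')$. Thus $DG^t=\Pi\,(\mathrm{Id}+o(1))$ there, where $\Pi=\prod_{j<t}\partial G\circ G^j$.
\end{enumerate}

Write $\psi$ in the coordinate $\zeta$, and put $\Psi_k=(\psi-\psi(i))/\operatorname{diam}\psi(\Delta)$. These are quasiconformal embeddings of $\{|\zeta-i|<3/4\}$ whose dilatations tend to one. By the compactness of normalized quasiconformal maps \cite[Chapter 3]{AIM09}, a subsequence converges locally uniformly to a univalent holomorphic map $\Psi$. The area formula gives $\db\Psi_k\to0$ in $L^2_{\mathrm{loc}}$. Hence $\partial\Psi_k\to\Psi'$ in $L^2(\Delta)$, and the Jacobians converge in $L^1(\Delta)$ to $|\Psi'|^2>0$.

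By \eqref{density}, the integral of the Jacobian of $\Psi_k$ over $\Delta\cap\psi^{-1}(Z)$ tends to zero. So the area of this set tends to zero as well. At every other $\zeta\in\Delta$ the point $\psi(\zeta)$ is good, and by (2) the time $t$ is its $n$th return for some $n\le N'$. The bound $e_n\le y_k$ and \eqref{product} then give
\[
\mu(\zeta)\,(\overline\Pi/\Pi)(\psi(\zeta))=\mu(\psi(\zeta))+o(1).
\]
Passing to the limit in measure, and using (1) and (3), we obtain
\[
\frac{\overline q}{|q|}\,\frac{\Psi'}{\overline{\Psi'}}=\frac{\overline{q(i)}}{|q(i)|}\qquad\text{almost everywhere on }\Delta.
\]
The holomorphic function $q/(\Psi')^2$ thus has constant argument, and so it is constant. Bieberbach's inequality on a disc of radius $1/2$ yields
\[
|q'(i)/q(i)|=2\,|\Psi''(i)/\Psi'(i)|\le16.
\]
This contradicts \eqref{23} and proves Proposition~\ref{key}. \qed

\end{document}
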